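# Rayleigh-Jeans thermalization of votes derived from the dynamics of interacting electors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic theory of voting postulates a Rayleigh-Jeans (RJ) distribution of party votes and fits its energy to each election. We derive this distribution from a dynamics of electors. They switch between $N_p$ parties by nearly unbiased imitation, and a weak protest flux $\theta$ leaves the leading party. The couplings may form a network, change in time and have memory. We prove an exact equipartition law at every $N_p$, and an H-theorem giving thermalization of the Lorenz and Pareto curves from any initial state. The error is explicit and is of order $N_p^{-1/2}$ at fixed temperature for ideal imitation. The band edge emerges from the dynamics, and the temperature is $T=\theta/N_p$. The two spectra used in earlier fits correspond to linear and quadratic switching rates. A single value of $\theta$ accounts for about two thirds of the variance of the Gini coefficient over 33 EU and French presidential elections.

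## Introduction

In an election to the European Parliament a country typically has a few tens of competing parties, and a handful of them collect most of the votes. Frahm and Shepelyansky [1] found that the Lorenz and Pareto curves of these votes follow the RJ law
$$\rho_m=\frac{T}{E_m-\mu}\tag{1}$$
on an energy band of finite width $B$. Here $\rho_m$ is the fraction of parties with vote $E_m$, $T$ is a temperature and $\mu$ is a chemical potential. Their thermodynamic theory of voting (TTV) uses either an equidistant spectrum (RJS model) or an exponential one with a parameter $a$ (RJE model). Both come from studies of wealth inequality [2,3].

The TTV leaves three points open. No dynamics of electors is given that leads to (1). The spectrum and its sharp edge are chosen by hand. The rescaled energy $\varepsilon$, which is the mean vote divided by $B$, is adjusted to the Gini coefficient $G$ of each election. Later applications of (1) also rest on a hypothesis and a fit [4], and the dynamical evidence comes from simulations of nonlinear oscillators [2,5].

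The closest microscopic theory is that of Hösel, Müller and Tellier [6]. They use a fully mixed voter model with creation of parties, whose steady state is the Ewens distribution [7]. With an imposed minimal party size they obtain weights $1/m$ for parties with $m$ votes, and an approximately log-linear rank law whose slope depends on the number of parties. Fully mixed models with noise or zealots lead to Dirichlet laws [8]. These results use an explicitly known steady state, and they do not produce a band edge.

Forces acting only on extreme particles are familiar from the Atlas model [9] and from particle systems with free boundaries [10]. These are driven by independent noises. One diffusion limit of our model belongs to the solvable rank Jacobi class of Itkin and Larsson [11], which we use to compute fluctuations.

In this work we prove RJ thermalization for a class of interacting electorates whose steady state is in general unknown. The main result is the bound of Theorem 2, which is uniform over all couplings in the class. We also derive both spectra of [1] and an equation of state for $\varepsilon$. The proofs are in the Supplementary Material (SupMat).

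## Elector dynamics and construction of RJ curves

We consider $M$ electors and $N_p\ge2$ parties with integer votes $x_i\ge0$. The number of parties and the mean vote $E=M/N_p$ are conserved, as are the norm and the energy in the TTV. Let $\rho_m$ be the fraction of parties with $m$ votes. The Pareto curve is $C_m=\sum_{k>m}\rho_k$. The Lorenz curve $w(h)$ is the vote share of the weakest fraction $h$ of parties, and $G=1-2\int_0^1w\,dh$.

Electors change party one at a time, in continuous time, by two types of moves.

*Imitation.* The rates of these moves are bounded and may depend on the whole past and on hidden variables. Let $g_i$ and $l_i$ be the total rates at which party $i$ gains and loses an elector by imitation. We compare them with an activity function $f_m=f(m)$ that satisfies
$$\varphi_m/\kappa\le f_m\le\varphi_m,\qquad \varphi_m=m(1-m/M),\tag{2}$$
for some $\kappa\ge1$. The only assumption on the couplings is that at all times
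$$|g_i-f(x_i)|\le\delta f(x_i),\qquad x_i\,|g_i-l_i|\le\delta f(x_i).\tag{3}$$
The parameter $\delta$ thus measures both the heterogeneity and the bias of imitation. We do not prescribe which parties exchange electors, and we do not assume detailed balance.

*Protest.* At total rate $\theta$ an elector leaves a largest party and joins a smallest one. Ties are broken arbitrarily, and nothing happens if all parties are equal. This move is an idealization of the vote loss of governing parties known as the cost of ruling [12]. We put
$$T=\theta/N_p .\tag{4}$$

The voter model on a social network is an example. Let elector $u$ copy elector $v$ at rate $W_{uv}$, where $W$ is symmetric with unit row sums. A party with supporter set $S$ has
$$g_i=l_i=\mathbf 1_S^{T}(1-W)\mathbf 1_S .$$
The component of $\mathbf 1_S$ orthogonal to the constant vector has squared norm $\varphi(x_i)$. Hence (3) holds with $f=\varphi$ and $\kappa=1$ whenever the eigenvalues of $W$ on that orthogonal space lie in $[-\delta,\delta]$. This is the usual expander mixing argument [13]. For random $d$-regular networks one can take $\delta=2\sqrt{d-1}/d+o(1)$ with probability tending to one [14]. The network may also evolve together with the opinions.

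We now construct the RJ profile. Place intervals of lengths $T/f_m$, $0<m<M$, side by side on a line, and assign the two remaining half-lines to $m=0$ and $m=M$. Slide a window of unit length along the line, and let $\rho_m^*$ be its overlap with piece $m$. The mean of $\rho^*$ grows continuously from $0$ to $M$, and we stop when it equals $E$. If $A$ and $B$ are the lowest and highest occupied levels, then
$$\rho^*_m=\frac{T}{f_m}\qquad(A<m<B).\tag{5}$$
The two end levels may be partly filled. Stars denote the curves of this profile, and $\varepsilon=E/B$.

We also consider an *open variant*, in which electors may move to and from a reservoir of abstainers and protest voters abstain. Here $M$ is only a ceiling on the vote of one party. Condition (2) is replaced by $f_m>0$ for $0\le m<M$ and $f_M=0$. The imitation rates are $g_i=f(x_i)$ and $l_i=f(x_i)\mathbf 1\{x_i>0\}$, again with arbitrary couplings. Level $0$ now has an interval of length $T/f_0$, and the window starts at its left end. Thus (5) holds for $0\le m<B$.

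## Data

We use the values of $N_p$ and $G$ published in Table 1 of [1]. They are listed below together with the prediction $G_{\rm th}$ of eq. (12) at the common value $\theta=10/3$. This round value was chosen by inspection of the same data. All comparisons are elementary arithmetic on these numbers, and no simulation is used.

**Table 1.** EU elections, labelled by country, and first rounds of French presidential elections (PR).

| election | $N_p$ | $G$ | $G_{\rm th}$ | election | $N_p$ | $G$ | $G_{\rm th}$ | election | $N_p$ | $G$ | $G_{\rm th}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| DE 1994 | 26 | .802 | .747 | FR 1994 | 20 | .635 | .682 | PR 1965 | 6 | .530 | .443 |
| DE 1999 | 23 | .820 | .717 | FR 1999 | 20 | .597 | .682 | PR 1969 | 7 | .548 | .462 |
| DE 2004 | 24 | .772 | .728 | FR 2004 | 39 | .816 | .829 | PR 1974 | 12 | .742 | .557 |
| DE 2009 | 32 | .800 | .792 | FR 2009 | 27 | .765 | .756 | PR 1981 | 10 | .539 | .520 |
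| DE 2014 | 25 | .766 | .738 | FR 2014 | 31 | .752 | .786 | PR 1988 | 9 | .507 | .501 |
| DE 2019 | 41 | .810 | .837 | FR 2019 | 34 | .783 | .804 | PR 1995 | 9 | .404 | .501 |
| DE 2024 | 35 | .763 | .810 | FR 2024 | 38 | .824 | .825 | PR 2002 | 16 | .456 | .625 |
| IT 2024 | 15 | .625 | .609 | NL 2024 | 20 | .574 | .682 | PR 2007 | 12 | .613 | .557 |
| ES 2024 | 34 | .848 | .804 | BE 2024 | 22 | .551 | .706 | PR 2012 | 10 | .560 | .520 |
| PL 2024 | 20 | .654 | .682 | SE 2024 | 20 | .696 | .682 | PR 2017 | 11 | .548 | .539 |
| RO 2024 | 13 | .658 | .575 | CZ 2024 | 30 | .769 | .779 | PR 2022 | 12 | .573 | .557 |

## Results

The brackets $\langle\cdot\rangle$ denote the expectation averaged over times in $[0,t]$. Unless the open variant is named, we consider the closed model with conserved votes.

**Theorem 1 (equipartition).** *Suppose that $g_i=l_i$ for all parties at all times. Condition (3) is not required. For every $N_p$, every initial state and $0<m<M$,*
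$$\Big|\Big\langle \frac1{N_p}\sum_{i:\,x_i=m}g_i\Big\rangle-T\,\Pi_m\Big|\le\frac Et,\qquad \Pi_m=\big\langle\mathbf 1\{x_{\min}<m<x_{\max}\}\big\rangle .$$
*In particular, if $g_i=f(x_i)$, every steady state satisfies*
$$\langle\rho_m\rangle=\frac{T}{f_m}\,\Pi_m .\tag{6}$$

So on any symmetric network, each level that stays between the last party and the leader carries the same activity $T$. Equation (6) is the RJ law at finite $N_p$, with fluctuating band edges.

For $f=\varphi$ we multiply (6) by $N_p\,m/M$ and sum over $m$. This gives the exact sum rule
$$\theta\,\Big\langle\sum_{x_{\min}<m<x_{\max}}\frac1{M-m}\Big\rangle=1-\text{Prob}(x_{\max}=M).\tag{7}$$
For a large electorate the sum is close to $\ln[(1-v_{\min})/(1-v_{\max})]$, where $v_i=x_i/M$ are the vote shares. When $v_{\min}$ is negligible, the typical share of the winner is therefore $1-e^{-1/\theta}$, whatever the number of parties.

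Theorem 1 concerns averages, whereas the TTV describes a single election. To control a single configuration we introduce the distance between Pareto curves
$$\Delta^2=\frac{B}{E^2}\sum_{m\ge0}(C_m-C_m^*)^2 .$$

**Theorem 2 (thermalization).** *Assume (2) and (3) with $\delta\le1/3$, $\theta\ge3/2$ and $B\le M/2$. Put $L=1+\ln M$. Every configuration satisfies*
$$\max_h|w(h)-w^*(h)|\le\Delta,\qquad |G-G^*|\le2\Delta .$$
*For all couplings, every initial state and every $t>0$,*
$$\langle\Delta^2\rangle^{1/2}\le\frac{(1+2\kappa)\,\delta}{\sqrt\varepsilon}+\sqrt\kappa\left[\frac{3+\frac32\ln(1+1/\varepsilon)+\theta L/M}{\varepsilon N_p}+\frac{BL}{t}\right]^{1/2}.\tag{8}$$

Since $f_m\le m$ and $A\le E$, eq. (5) gives $B\le E(1+1/T)+1$. At fixed $T$ and $E\ge L$, the condition $B\le M/2$ is therefore automatic for large $N_p$, and $\varepsilon$ stays away from zero. The long-time error is then $O(\delta+N_p^{-1/2})$. In particular, the voter model with protest thermalizes as $N_p\to\infty$ on every sequence of networks with $\delta\to0$.

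**Theorem 3 (open variant).** *Let $F=\max f_m$, $Z=\sum_{m<M}1/f_m$, and let $E^*>0$ be the mean of $\rho^*$. For all couplings and every initial state,*
$$\Big\langle\max_h|w-w^*|^2\Big\rangle\le\frac{4M}{E^{*2}}\Big\langle\sum_m(C_m-C_m^*)^2\Big\rangle\le\frac{2MZ}{E^{*2}}\left[\frac{2F+T}{N_p}+\frac{M^2}{t}\right].\tag{9}$$

Theorem 3 yields both models of [1]. For $f_m=m-\mu$ with $\mu<0$, and a ceiling above $B$, the profile is eq. (1) with $E_m=m$. This is the RJS model. Its levels are numbers of votes, and $-\mu$ is the rate at which a party without supporters attracts one.

For $f_m=(m-\mu)(1+bm)$ the profile acquires the density of states $1/(1+bm)$. In the continuum limit this is the RJE model, with
$$e^a=1+bB.\tag{10}$$
By (5), these two shapes arise only from these two forms of $f$ inside the band. The variance of a party's vote grows at rate $2f$ under imitation, so $a$ measures the multiplicative part of the vote fluctuations.

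The band edge is now fixed by the dynamics. For the RJS model with $|\mu|\gg1$, normalization gives $\ln(1+B/|\mu|)=1/T$. The party at position $h$ has $|\mu|(e^{\lambda h}-1)$ votes, with $\lambda=1/T$. Integration gives the continuum RJS curve of [2], but its parameter is no longer fitted:
$$w^*(h)=\frac{e^{\lambda h}-1-\lambda h}{e^\lambda-1-\lambda},\qquad \varepsilon=\frac1\lambda-\frac1{e^\lambda-1},\qquad \lambda=\frac{N_p}{\theta},\tag{11}$$
$$G_{\rm th}=\frac{\coth(\lambda/2)-2/\lambda}{1-\lambda/(e^\lambda-1)} .\tag{12}$$
This is the equation of state of the TTV. For $\lambda\gg1$ it reduces to $\varepsilon\approx\theta/N_p$ and $1-G\approx2\theta/N_p$.

In the closed model with $f=\varphi$ and $1\ll A<B\ll M$, the party at position $h$ has $Ae^{\lambda h}$ votes. The votes in excess of $A$ again follow (11). The full Lorenz curve is
$$w^*(h)=\frac{e^{\lambda h}-1}{e^\lambda-1}.$$
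It differs from (11) by at most $\lambda/(e^\lambda-1)$, which is below $0.003$ for $\lambda\ge8$.

The closed profile also has a condensation threshold. Once the window reaches the half-line of $m=0$, the numbers $N_p\rho_m^*$ with $m\ge1$ no longer depend on $N_p$. All further parties join the ground state, so that $\rho_0^*=1-N_c/N_p$. For $f=\varphi$ and large $M$ one has $N_c\approx\theta\ln(M/\theta)$, like the number of types in the Ewens model [7].

The fluctuations can be computed on the complete graph in the diffusion approximation (SupMat S5). For large $N_p$ at fixed $\lambda$, the Gini coefficient is Gaussian with a nonzero variance proportional to $1/N_p$. In this approximation the exponent $1/2$ in (8) cannot be improved. For $\lambda\gg1$ the standard deviation is
$$\sigma_G\approx\sqrt\theta/N_p .\tag{13}$$

We now turn to Table 1. The 33 values of $G$ have standard deviation $0.122$, and their root mean square deviation from (12) is $0.072$. One constant, in place of 33 fitted energies, thus accounts for about two thirds of the variance.

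The French EU elections give the clearest case. The low values of $G$ in 1994 and 1999 were noted in [1] and tentatively attributed to the smaller number of parties. Equation (12) makes this quantitative, since it predicts a nearly constant $N_p(1-G)$. The seven elections give
$$N_p(1-G)=7.3,\ 8.1,\ 7.2,\ 6.3,\ 7.7,\ 7.4,\ 6.7,$$
although $1-G$ varies by a factor $2.3$.

Within the German series alone, or the presidential series alone, (12) does no better than a constant. Sizeable scatter is, however, part of the prediction. Over the 22 EU elections the root mean square of $N_p(G-G_{\rm th})$ is $1.3$, while the asymptotic estimate (13) gives $\sqrt\theta=1.8$.

## Discussion

The RJ law of the TTV, which was a hypothesis supported by fits, is now a theorem for a class of interacting electorates. Imitation produces equipartition over vote levels. The protest flux creates the band edge and sets the temperature. Every symmetric network obeys the exact law of Theorem 1, and well connected networks obey the bound (8).

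Both ingredients are also necessary on average. Consider any steady dynamics of one-elector moves. Let $\bar g_m$ and $\bar l_m$ be the mean gain and loss rates of a party of size $m$, with all moves included. Stationarity requires
$$\langle\rho_m\rangle\bar g_m=\langle\rho_{m+1}\rangle\bar l_{m+1}.$$
Suppose that parties stay in $[A,B]$ and that $\langle\rho_m\rangle=T/\bar g_m$ for $A\le m<B$. Then $\bar l_m=\bar g_m$ inside the band, and the top level loses $N_pT$ votes per unit time. Equipartition on a sharp band therefore requires unbiased exchange inside it and a leak at its edge.

The mechanism can be tested without Lorenz curves. For $f=\varphi$ and large $M$, the share $v$ of the leader has drift $-\theta/M$ and variance rate $2v(1-v)/M$. Their ratio measures $\theta$ from time series of opinion polls, and the result must agree with (7) and (12).

The results have limits. The dynamics is stochastic, and we prove nothing about Hamiltonian oscillators. Real EU elections have $\varepsilon N_p$ of about 3 to 4, where (8) is not numerically informative. At such sizes the quantitative statements are the exact relations (6) and (7) and the gap law of SupMat S5. The relaxation time in (8) grows with the electorate, as usual for voter models, so in applications $M$ should be an effective number of independent groups of electors. Finally, Table 1 is a consistency check and does not establish that real electors follow these rules.

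**Data Availability Statement.** All data used are in Table 1 and are taken from [1].

## Supplementary Material

For a function $X$ of the votes, let $\mathcal LX$ be the sum over all moves of the current rate times the increment of $X$. The state space is finite and the rates are bounded. Dynkin's formula therefore holds, also for rates with memory: the expected change of $X$ during $[0,t]$ is $t\langle\mathcal LX\rangle$.

### S1. Proof of Theorem 1

Define the tail sums
$$U_m=\frac1{N_p}\sum_i(x_i-m)_+ ,$$
so that $U_m-U_{m+1}=C_m$. A move from a party with $x$ votes to another party with $y$ votes changes $N_pU_m$ by
$$j_m=\mathbf 1\{y\ge m\}-\mathbf 1\{x>m\}.\tag{S1}$$
For a protest move this equals $-I_m$, where $I_m=\mathbf 1\{x_{\min}<m<x_{\max}\}$. Summing over all moves gives
$$\mathcal LU_m=\frac1{N_p}\sum_i\Big[g_i\mathbf 1\{x_i=m\}+(g_i-l_i)\mathbf 1\{x_i>m\}\Big]-TI_m .\tag{S2}$$
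This is a discrete form of Tanaka's formula. Since $0\le U_m\le E$, we have $|\langle\mathcal LU_m\rangle|\le E/t$. With $g_i=l_i$ this is Theorem 1. ∎

### S2. The H-function

Put $D_m=U_m-U_m^*$, $c_m=C_m-C_m^*$ and $\|c\|^2=\sum_mc_m^2$. Then
$$D_m-D_{m+1}=c_m,\qquad \rho_m-\rho_m^*=c_{m-1}-c_m,\qquad D_0=D_M=c_{-1}=0 .$$
The Cauchy-Schwarz inequality gives $|D_m|\le\sqrt m\,\|c\|$. For $m>B$ we have $0\le D_m=U_m\le U_B=D_B$. Hence
$$|D_m|\le\sqrt{\min(m,B)}\;\|c\| .\tag{S3}$$

We use the functional
$$H=\sum_{0<m<M}\frac{D_m^2}{f_m}.$$
All sums below that contain $1/f_m$ are restricted to $0<m<M$. Write $f_m\rho_m^*=T\chi_m$. By construction $0\le\chi_m\le1$, with $\chi_m=1$ for $A<m<B$ and $\chi_m=0$ for $m>B$. Equation (S2) becomes
$$\mathcal LU_m=f_m(\rho_m-\rho_m^*)-T(I_m-\chi_m)+r_m,$$
$$r_m=\frac1{N_p}\sum_i\Big[(g_i-f_m)\mathbf 1\{x_i=m\}+(g_i-l_i)\mathbf 1\{x_i>m\}\Big].$$
Consequently
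$$\mathcal LH=2\sum_mD_m(\rho_m-\rho^*_m)-2T\sum_m\frac{D_m(I_m-\chi_m)}{f_m}+2\sum_m\frac{D_mr_m}{f_m}+Q,\tag{S4}$$
where
$$Q=\frac1{N_p^2}\sum_{\rm moves}\text{rate}\sum_m\frac{j_m^2}{f_m}.$$
We estimate the four terms in turn.

*Dissipation.* Summation by parts gives
$$\sum_mD_m(c_{m-1}-c_m)=\sum_mc_m(D_{m+1}-D_m)=-\|c\|^2 .\tag{S5}$$

*Protest.* We use the monotonicity familiar from obstacle problems. By Jensen's inequality $\Gamma_m=U_m-(E-m)_+\ge0$. The inequality is strict exactly when there are parties strictly on both sides of $m$, that is, when $I_m=1$. In the same way $\Gamma^*_m\ge0$, with strict inequality exactly when $A<m<B$.

Both distributions have mean $E$, so $D_m=\Gamma_m-\Gamma_m^*$. If $D_m>0$, then $\Gamma_m>0$ and $I_m=1\ge\chi_m$. If $D_m<0$, then $\Gamma_m^*>0$ and $\chi_m=1\ge I_m$. Thus $D_m(I_m-\chi_m)\ge0$ for every $m$. For $m>B\ge E$ this product equals $U_m$. The second term of (S4) is therefore at most
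$$-2TY,\qquad Y=\sum_{m>B}\frac{U_m}{f_m}.\tag{S6}$$

*Heterogeneity and bias.* For $m\le x$, condition (2) gives $f_x/f_m\le\kappa\varphi_x/\varphi_m\le\kappa x/m$. By (3) and (S3), a party with $x\ge1$ votes contributes to $N_p|\sum_mD_mr_m/f_m|$ at most
$$\delta|D_x|+\frac{\delta}{x}\sum_{0<m<x}\frac{f_x}{f_m}|D_m|\le\delta\|c\|\Big(\sqrt x+\kappa\sum_{0<m<x}m^{-1/2}\Big)\le\delta(1+2\kappa)\sqrt x\,\|c\| .$$
A party without votes contributes nothing. The mean of $\sqrt{x_i}$ is at most $\sqrt E$. The third term of (S4) is therefore at most
$$2\alpha\|c\|,\qquad \alpha=\delta(1+2\kappa)\sqrt E .\tag{S7}$$

*Noise.* Since $1/\varphi_m=1/m+1/(M-m)$, we have $\sum_m1/f_m\le2\kappa L$. Protest moves thus contribute at most $2\kappa LT/N_p$ to $Q$.

For imitation moves, (S1) implies
$$j_m^2\le\mathbf 1\{x\le m\}+\mathbf 1\{y\le m\},\qquad j_m^2\le\mathbf 1\{x\ge m\}+\mathbf 1\{y\ge m\}.$$
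We use the first bound for $m\le B$ and the second for $m>B$. Each bound is a sum of one-party terms, so the couplings enter only through $g_i+l_i$. By (3), $g_i+l_i\le(2+3\delta)f(x_i)\le3f(x_i)$. Imitation therefore contributes at most $3N_p^{-2}\sum_iS(x_i)$, where $S(0)=S(M)=0$ and
$$S(x)=\sum_{m=x}^{B}\frac{f_x}{f_m}\quad(0<x\le B),\qquad S(x)=\sum_{m=B+1}^{x}\frac{f_x}{f_m}\quad(B<x<M).$$

For $0<x\le B\le M/2$,
$$S(x)\le\kappa x\sum_{m=x}^B\Big(\frac1m+\frac1{M-m}\Big)\le\kappa\Big[1+x\ln\frac Bx+\frac{xB}{M-B}\Big]\le\kappa x\Big[2+\ln\frac Bx\Big].$$
For $x\ge m$ we have $f_x\le x(1-m/M)\le\kappa f_m+(x-m)$. Hence for $x>B$,
$$S(x)\le\kappa x+\sum_{m>B}\frac{(x-m)_+}{f_m}.$$
In both cases
$$S(x)\le\kappa x\big[2+\ln(1+B/x)\big]+\sum_{m>B}\frac{(x-m)_+}{f_m}.$$
The function $x\ln(1+B/x)$ is concave. Averaging over parties and adding the protest contribution gives
$$Q\le q+\frac{3Y}{N_p},\qquad q=\frac{\kappa E}{N_p}\Big[6+3\ln(1+1/\varepsilon)+\frac{2\theta L}{M}\Big].\tag{S8}$$

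Since $\theta\ge3/2$, the term $3Y/N_p$ is cancelled by (S6). We obtain the H-theorem, valid in every configuration and for every history:
$$\mathcal LH\le-2\|c\|^2+2\alpha\|c\|+q .\tag{S9}$$

### S3. Proof of Theorem 2

Since $|D_m|\le E$, we have $0\le H\le2\kappa LE^2$. Put $s^2=\langle\|c\|^2\rangle$. Average (S9), using Dynkin's formula and $\langle\|c\|\rangle\le s$. This gives
$$s^2\le\alpha s+R,\qquad R=\frac q2+\frac{\kappa LE^2}{t},$$
and hence $s\le\alpha+\sqrt R$. Multiplication by $\sqrt B/E=(\varepsilon E)^{-1/2}$ gives (8).

The votes of the top fraction $1-h$ of parties, divided by $N_p$, are
$$E\,[1-w(h)]=\min_{0\le m\le M}\,[U_m+(1-h)m].\tag{S10}$$
Indeed, each of these parties has $x_i\le m+(x_i-m)_+$, so every $m$ gives an upper bound. Equality holds when $m$ is the $h$-quantile. The same formula holds for $\rho^*$. By (S3),
$$|w-w^*|\le\frac{\max_m|D_m|}{E}\le\Delta .$$
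Integration over $h$ gives $|G-G^*|\le2\Delta$. ∎

### S4. Proof of Theorem 3

In the open variant we include $m=0$ in $H$. For $0\le m<M$,
$$\mathcal LU_m=f_m\rho_m-T\,\mathbf 1\{U_m>0\}.$$
Here $\chi_m=1$ whenever $U_m^*>0$. As in S2, this gives $D_m(\mathbf 1\{U_m>0\}-\chi_m)\ge0$. Equation (S5) still holds, because $c_{-1}=0$ and $D_M=0$.

Every move has $|j_m|\le1$, and the total rate of moves is at most $2N_pF+\theta$. Thus
$$\mathcal LH\le-2\|c\|^2+\frac{(2F+T)Z}{N_p}.$$
Together with $0\le H\le M^2Z$, this proves the second inequality in (9).

For the first inequality, $D_M=0$ gives $\max_m|D_m|\le\sqrt M\,\|c\|$. By (S10), $1-w$ is a minimum divided by the mean $U_0$, and this ratio lies in $[0,1]$. The minimum and the mean each differ from their starred values by at most $\max_m|D_m|$. Hence $|w-w^*|\le2\max_m|D_m|/E^*$. If no party has a vote, this bound holds for any choice of $w$ in $[0,1]$. ∎

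### S5. Fluctuations in the diffusion approximation

On the complete graph, electors move from party $i$ to party $k$ by imitation at rate $x_ix_k/M$. We expand to leading order in $1/M$ and measure time in units of $M$. The generator for the shares is then
$$\sum_{i,k}v_i(\delta_{ik}-v_k)\partial_i\partial_k+\theta\,(\partial_{\rm last}-\partial_{\rm leader}).$$
This is a rank Jacobi process with rank parameters $(a_1,\dots,a_{N_p})=(-\theta,0,\dots,0,\theta)$. Itkin and Larsson [11] prove that such a process is ergodic when $a_k+\dots+a_{N_p}>0$ for all $k\ge2$. Its invariant density is proportional to $\prod_kv_{(k)}^{a_k-1}$, where $v_{(1)}\ge v_{(2)}\ge\dots$. In our case all these tail sums equal $\theta$, and the density is proportional to
$$(v_{\min}/v_{\max})^\theta\prod_iv_i^{-1}.$$
The factor $\prod_iv_i^{-1}$ cancels the Jacobian of the change to logarithmic ratios. The $N_p-1$ gaps $\ln(v_{(k)}/v_{(k+1)})$ are therefore independent exponential variables of mean $1/\theta$. The log-linear rank law, which is approximate in [6], thus holds exactly in expectation here, at every $N_p$.

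Let $y_k$ be the logarithm of the ratio between the $k$-th smallest share and the smallest one. Then
$$G=\frac{\sum_k(2k-1-N_p)\,e^{y_k}}{N_p\sum_ke^{y_k}} .$$
Take $N_p\to\infty$ at fixed $\lambda$. By Donsker's theorem, $\sqrt{N_p}\,(y_{\lceil hN_p\rceil}-\lambda h)$ converges to $\lambda$ times a standard Brownian motion in $h$. Linearizing $G$, we find that $\sqrt{N_p}\,(G-G^*)$ converges to a centred Gaussian variable of variance
$$\lambda^2\int_0^1K(u)^2\,du,\qquad K(u)=\int_u^1(2h-1-G^*)\,\frac{\lambda e^{\lambda h}}{e^\lambda-1}\,dh,$$
where $G^*=\coth(\lambda/2)-2/\lambda$. This variance is positive, because $K$ is not identically zero.

For $\lambda\gg1$ one has $K(u)\approx2(1-u)e^{-\lambda(1-u)}$, and the variance is asymptotic to $1/\lambda$. Hence $\sigma_G^2\approx1/(\lambda N_p)=\theta/N_p^2$, which is (13).

## References

[1] K. M. Frahm and D. L. Shepelyansky, *Thermodynamic theory of voting and EU elections*, arXiv:2607.15119 (2026).

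[2] K. M. Frahm and D. L. Shepelyansky, *Wealth thermalization hypothesis and social networks*, J. Stat. Phys. **193** (2026) 64; arXiv:2506.17720.

[3] K. M. Frahm, L. Ermann and D. L. Shepelyansky, *Thermodynamic description of wealth inequality in the world*, arXiv:2606.17965 (2026).

[4] K. M. Frahm and D. L. Shepelyansky, *Thermodynamic statistics of given names in USA and France*, arXiv:2608.06048; *Gini coefficient of scientists and universities*, arXiv:2610.26053; *Thermodynamics of words*, arXiv:2611.14039 (2026).

[5] K. M. Frahm and D. L. Shepelyansky, *Dynamical thermalization and turbulence in social stratification models*, Chaos **36** (2026) 073117; arXiv:2603.24190.

[6] V. Hösel, J. Müller and A. Tellier, *Do voters choose rationally, irrationally or at random? Data and theory for proportional elections*, arXiv:1803.10852 (2018).

[7] W. J. Ewens, *The sampling theory of selectively neutral alleles*, Theor. Popul. Biol. **3** (1972) 87.

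[8] A. Kononovicius, *Modeling of the parties' vote share distributions*, arXiv:1709.07655 (2017); D. Braha and M. A. M. de Aguiar, *The multi-allelic Moran process as a multi-zealot voter model*, arXiv:2601.09816 (2026).

[9] A. D. Banner, R. Fernholz and I. Karatzas, *Atlas models of equity markets*, Ann. Appl. Probab. **15** (2005) 2296.

[10] M. Cabezas, A. Dembo, A. Sarantsev and V. Sidoravicius, *Brownian particles with rank-dependent drifts: out-of-equilibrium behavior*, arXiv:1708.01918 (2017); G. Carinci, A. De Masi, C. Giardinà and E. Presutti, *Free Boundary Problems in PDEs and Particle Systems*, Springer (2016).

[11] D. Itkin and M. Larsson, *Open markets and hybrid Jacobi processes*, arXiv:2110.14046, Section 2.

[12] P. Nannestad and M. Paldam, *The cost of ruling. A foundation stone for two theories*, Working Paper 1999-9, Department of Economics, University of Aarhus.

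[13] N. Alon and F. R. K. Chung, *Explicit construction of linear sized tolerant networks*, Discrete Math. **72** (1988) 15.

[14] J. Friedman, *A proof of Alon's second eigenvalue conjecture and related problems*, Mem. Amer. Math. Soc. **195** (2008), no. 910.
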